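\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\bL{{\mathbf L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\operatorname{id}}

\title{Negative K-theory of smooth algebras of dimension two}
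\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field and for any $n\geq 1,$ we construct a finitely presented associative algebra of Hochschild dimension two whose group $K_{-n}$ contains an element of infinite order. These algebras are homologically smooth. Thus neither the vanishing theorem of Bass nor the dimension bound of Weibel extends to smooth non-commutative affine varieties. Dimension two is the least possible.

As an application, we obtain a smooth finitely presented algebra, concentrated in degree zero, which has no smooth categorical compactification by the derived category of a variety.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Bass \cite{Ba}, a regular Noetherian ring has no negative K-groups. In particular, they vanish for smooth affine varieties. In the singular case they are bounded by the dimension, as conjectured by Weibel.

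\begin{theo}\label{th:Weibel}(\cite{KST}) If $Y$ is a Noetherian scheme of dimension $d,$ then $K_{-n}(Y)=0$ for $n>d.$\end{theo}

Fix a field $k.$ By an algebra we always mean an associative unital $k$-algebra concentrated in degree zero. The non-commutative counterpart of a smooth affine variety is a finitely presented algebra $D$ which is (homologically) smooth, that is, perfect as a bimodule over itself. The counterpart of dimension is the {\it Hochschild dimension} $\dim D,$ the projective dimension of this bimodule. It is the usual dimension in the smooth commutative case. In general it bounds the global dimension of $D,$ even after an extension of the base field.

One might hope that the negative K-groups of such an algebra vanish, or at least vanish below a bound depending on $\dim D.$ Our main result says that there is no such bound.

\begin{theo}\label{th:main} 1) If $D$ is an algebra with $\dim D\leq 1,$ then $K_{-n}(D)=0$ for all $n\geq 1.$

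2) For each $n\geq 1$ there is a finitely presented, smooth and homotopically finite algebra $R_n$ with $\dim R_n=2,$ such that $K_{-n}(R_n)$ contains an element of infinite order.\end{theo}

Part 1) concerns the quasi-free algebras of Cuntz and Quillen \cite{CQ}. It follows easily from a theorem of Schlichting \cite{Sch}, and we include it to show that part 2) is sharp.

Our interest in this question comes from smooth categorical compactifications. Conjecture 1.4 of \cite{E1}, which is due to Kontsevich, asserts that each homotopically finite DG category is a DG quotient of a smooth and compact one. For the derived category of coherent sheaves on a separated scheme of finite type in characteristic zero, Efimov proved this with the compactification of the form $D^b_{coh}(Y),$ where $Y$ is smooth and proper (\cite{E2}, Theorem 1.8). In \cite{E1} he showed that the conjecture, combined with the Hodge-to-de Rham degeneration (now a theorem of Kaledin \cite{Ka}), forces the vanishing of the maps
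\begin{equation}\label{eq:phi}\varphi_n=(\id\otimes\delta)\circ ch:K_n(\cB\otimes\cC)\to (HH_{\bullet}(\cB)\otimes HC^-_{\bullet}(\cC))_{n+1},\quad n\leq 0,\end{equation}
for all small DG categories $\cB,\cC$ in characteristic zero. Here $\delta:HH_{\bullet}\to HC^-_{\bullet+1}$ is the boundary map. He later found DG algebras with $\varphi_0\ne 0,$ and so disproved the conjecture \cite{E3}.

For algebras in degree zero this obstruction always vanishes (Proposition \ref{prop:phi}). It therefore leaves open whether smooth non-commutative affine varieties can be compactified by ordinary varieties. Theorem \ref{th:main} gives a negative answer.

\begin{theo}\label{th:compactification} For each $n\geq 1$ there is a finitely presented, smooth and homotopically finite algebra $E_n$ with $\dim E_n\leq\max(2,n),$ which has the following property. If $E_n$ is Morita equivalent to a DG quotient of a smooth DG category $\cC,$ then $K_{-n}(\cC)\otimes\Q\ne 0.$

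In particular, $\cC$ cannot be $D^b_{coh}(Y)$ for a smooth variety $Y,$ or an admissible subcategory of such a category.\end{theo}

We do not decide whether $E_n$ has a smooth compactification of some other kind. Nor do we know whether a single smooth finitely presented algebra can have infinitely many non-zero negative K-groups.

Several counterexamples to vanishing statements were known. Neeman \cite{Ne} found a category with a bounded t-structure and $K_{-2}\ne 0,$ and Kelly \cite{Kel} gave non-Noetherian counterexamples to the bound of Theorem \ref{th:Weibel}. The perfection of an affine nodal curve in characteristic $p$ has finite global dimension \cite{BS} and non-zero $K_{-1},$ but it is not finitely generated. We know of no earlier example of a smooth finitely presented algebra with a non-zero negative K-group.

The construction starts from the principle that negative K-theory sees the cohomology of a space; see \cite{DW} for polynomial functions on polyhedra, \cite{CoT} for continuous functions, and \cite{E4} for sheaves. To get a ring which sees an $n$-dimensional torus one needs arbitrarily fine partitions of unity. If their members commute, the ring has dimension at least $n.$ We let them generate a free algebra at each point, as in the non-commutative simplicial complexes of Cuntz \cite{Cu}. The resulting algebra $A$ still sees the fundamental class, but its diagonal bimodule has flat dimension at most one. It is not finitely generated. To repair this we take a crossed product with an expanding self-covering of the torus, in the spirit of \cite{De}, which costs one more dimension.

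Section \ref{sec:algebras} collects general facts about algebras and negative K-theory, and contains the proof of part 1) of Theorem \ref{th:main}.

In Section \ref{sec:partitions} we construct and study the algebra $A.$

In Section \ref{sec:main} we prove part 2) of Theorem \ref{th:main} and deduce Theorem \ref{th:compactification}.

\section{Algebras and negative K-theory}
\label{sec:algebras}

For DG categories we use the conventions of \cite{E1}, Section 2, and for homotopy finiteness we refer to \cite{TV}. Tensor products are taken over $k,$ modules are right modules, and $K$ denotes non-connective K-theory \cite{Sch}.

For an algebra $D$ we put $D^e=D\otimes D^{op},$ and write $\Omega_D$ for the kernel of the multiplication $D\otimes D\to D.$ For a bimodule $M$ and $i\geq 2$ we have
$$HH^i(D,M)=\Ext^{i-1}_{D^e}(\Omega_D,M),\qquad HH_i(D,M)=\Tor_{i-1}^{D^e}(M,\Omega_D).$$
In particular, $\Omega_D$ is a flat bimodule if and only if $HH_2(D,M)=0$ for all $M.$ A presentation of $D$ with $r$ generators and $s$ relations gives an exact sequence
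\begin{equation}\label{eq:presentation}(D^e)^s\to (D^e)^r\to\Omega_D\to 0.\end{equation}

\begin{prop}\label{prop:dim_two} A finitely presented algebra $D$ with $\dim D\leq 2$ is smooth and homotopically finite.\end{prop}

\begin{proof}The image of the first map in \eqref{eq:presentation} is finitely generated and projective, so $D$ is smooth.

Write $D=k\langle x_1,\dots,x_r\rangle/(f_1,\dots,f_s).$ Let $\tilde{D}$ be the free DG algebra on the $x_i$ and on variables $y_j$ of degree $-1,$ with $dy_j=f_j.$ Then $H^0(\tilde{D})=D,$ and $\tilde{D}$ is the homotopy limit of its Postnikov tower. The obstructions to lifting $\id_D$ along this tower lie in the groups $HH^{i+2}(D,H^{-i}(\tilde{D})),$ $i\geq 1,$ which are zero. Hence $D$ is a homotopy retract of the finite cell DG algebra $\tilde{D}.$\end{proof}

\begin{lemma}\label{lem:restriction} Let $D$ be the colimit of a sequence of algebras $D_0\to D_1\to\cdots.$ Suppose that $D_0$ is finitely presented and that $\Omega_D$ is a flat bimodule. Then there is an $l$ such that the restriction map
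$$HH^i(D_l,M)\to HH^i(D_0,M)$$
is zero for all $i\geq 2$ and all $D_l$-bimodules $M.$\end{lemma}

\begin{proof}By \eqref{eq:presentation}, the bimodule $\Omega_{D_0}$ is finitely presented. A map from a finitely presented module to a flat one factors through a free module of finite rank. Thus the canonical map $\Omega_{D_0}\to\Omega_D$ factors through $(D^e)^r$ for some $r.$ Since $D^e=\colim D_l^e$ and $\Omega_D=\colim\Omega_{D_l},$ for large $l$ the canonical map $\Omega_{D_0}\to\Omega_{D_l}$ is a composition
$$\Omega_{D_0}\to (D_l^e)^r\to\Omega_{D_l}$$
of a $D_0^e$-linear map and a $D_l^e$-linear map. The restriction map then factors through $\Ext^{i-1}_{D_l^e}((D_l^e)^r,M)=0.$\end{proof}

The next lemma is a standard part of the fundamental theorem of K-theory.

\begin{lemma}\label{lem:residue} Let $L$ be $k[z^{\pm 1}]$ or $k(z).$ For a small DG category $\cC$ and $j\in\Z$ there is a surjection
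$$\lambda:K_{j+1}(\cC\otimes L)\to K_j(\cC),$$
which is natural in $\cC.$\end{lemma}

\begin{proof}Let $\cT$ be the kernel of the localization $\Perf(\cC\otimes k[z])\to\Perf(\cC\otimes L).$ It is generated by objects $C\otimes k[z]/(q)$ with $q\ne 0,$ so forgetting $z$ gives a functor $\cT\to\Perf(\cC).$ Define $\lambda$ as the boundary map $K_{j+1}(\cC\otimes L)\to K_j(\cT)$ followed by the map induced by this functor. The functor has a section $C\mapsto C\otimes k[z]/(z).$ Its composition with the inclusion of $\cT$ in $\Perf(\cC\otimes k[z])$ is the cone of $z$ acting on $C\otimes k[z],$ so it induces zero on K-theory. Hence the image of the section in $K_j(\cT)$ lies in the image of the boundary map.\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, 1)] The algebra $D'=D\otimes k(z_1,\dots,z_{n-1})$ is hereditary. Its finitely presented modules therefore form an abelian category, whose bounded derived category is $\Perf(D').$ The group $K_{-1}$ of a small abelian category is zero (\cite{Sch}, Theorem 6). Applying Lemma \ref{lem:residue} $n-1$ times, over successively larger base fields, we see that $K_{-n}(D)$ is a quotient of $K_{-1}(D')=0.$\end{proof}

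Finally, we recall corner skew Laurent rings.

\begin{defi}Let $B$ be an algebra, $p\in B$ an idempotent, and $\theta:B\to pBp$ an isomorphism of algebras. The algebra $B[t_+,t_-;\theta]$ is generated by $B$ and two elements $t_+,t_-,$ subject to the relations
$$t_-t_+=1,\qquad t_+bt_-=\theta(b),\quad b\in B.$$\end{defi}

These relations imply $t_+t_-=p,$ $t_+b=\theta(b)t_+$ and $bt_-=t_-\theta(b).$ We write $\theta_*$ for the endomorphism of $K(B)$ induced by the functor $M\mapsto M\otimes_{B,\theta}pB.$

\begin{theo}\label{th:corner} Put $R=B[t_+,t_-;\theta].$

1) (\cite{AGGP}, Sections 1--2) The algebra $R$ is $\Z$-graded, with components $R^0=B,$ $R^i=Bt_+^i$ and $R^{-i}=t_-^iB$ for $i>0.$

2) (\cite{ABC}, Theorem 3.6) The spectrum $K(R)$ is the direct sum of the cofibre of $1-\theta_*:K(B)\to K(B)$ and two Nil-terms. In particular, the cokernel of $1-\theta_*$ on $K_j(B)$ embeds into $K_j(R)$ for each $j\in\Z.$\end{theo}

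\section{Free partitions of unity}
\label{sec:partitions}

The following is an algebraic version of a construction of Cuntz \cite{Cu}.

\begin{defi}Let $N$ be a finite simplicial complex. The algebra $C(N)$ has generators $h_v,$ indexed by the vertices of $N,$ and relations
$$\sum_v h_v=1,\qquad h_{v_1}\cdots h_{v_r}=0\quad\text{if }\{v_1,\dots,v_r\}\text{ is not a simplex of }N.$$\end{defi}

A simplicial map $\phi:N\to N'$ induces a homomorphism $C(N')\to C(N),$ given by $h_{v'}\mapsto\sum_{\phi(v)=v'}h_v.$

\begin{lemma}\label{lem:degree} For $j\geq 0$ there are homomorphisms $K_{-j}(C(N))\to H^j(N,\Z),$ natural with respect to simplicial maps. For $N=\partial\Delta^{j+1}$ this homomorphism is surjective.\end{lemma}

\begin{proof}For a simplex $\sigma$ of $N,$ let $k[\sigma]$ be the commutative polynomial ring $k[h_v:v\in\sigma]/(\sum h_v-1).$ Its K-theory spectrum is connective with $\pi_0=\Z.$ The restrictions $C(N)\to k[\sigma]$ thus give a natural map
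\begin{equation}\label{eq:degree}K(C(N))\to\holim_{\sigma}K(k[\sigma])\to\holim_{\sigma}H\Z.\end{equation}
The target has $\pi_{-j}=H^j(N,\Z).$ This defines the homomorphisms.

Suppose that $N$ is the union of subcomplexes $N'$ and $N''.$ Let $I'$ and $I''$ be the kernels of the surjections from $C(N)$ to $C(N')$ and $C(N'').$ The ideal $I'$ is spanned by the monomials whose set of indices is not a simplex of $N',$ and similarly for $I''.$ It follows that
$$C(N)/(I'+I'')=C(N'\cap N''),\qquad (I'\cap I'')^2\subset I'I''=0.$$
So $C(N)$ is a nilpotent extension of the fibre product $C(N')\times_{C(N'\cap N'')}C(N'').$ In degrees $\leq 0,$ K-theory is invariant under nilpotent extensions and satisfies excision (\cite{Ba}, Chapter XII). Hence the map from $K(C(N))$ to the homotopy fibre product of $K(C(N'))$ and $K(C(N''))$ over $K(C(N'\cap N''))$ is an isomorphism on $\pi_{\leq 0}.$ For $j\geq 1$ we get a boundary map
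$$K_{-j+1}(C(N'\cap N''))\to K_{-j}(C(N)).$$
By naturality of \eqref{eq:degree}, it is compatible with the Mayer--Vietoris boundary map in cohomology.

We now prove surjectivity by induction on $j.$ The case $j=0$ is clear, because $C(\partial\Delta^1)=k\times k.$ For $j\geq 1$ write $\partial\Delta^{j+1}$ as the union of a facet and the complementary horn. They meet along $\partial\Delta^j,$ and the boundary map $H^{j-1}(\partial\Delta^j,\Z)\to H^j(\partial\Delta^{j+1},\Z)$ is surjective. This gives the inductive step.\end{proof}

For the rest of the paper, fix $n\geq 1$ and an integer $m\geq 2$ which is invertible in $k.$ Let $X=\R^n/\Z^n.$ For $j\geq 0$ let $\cQ_j$ be the standard tiling of $X$ by closed cubes of side $1/(5m^j).$ Its cubes are indexed by $(\Z/5m^j)^n,$ and two of them meet if and only if their indices differ by an element of $\{-1,0,1\}^n.$ By a cube we mean an element of some $\cQ_j.$

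\begin{defi}The algebra $S_j$ has generators $h_Q,$ $Q\in\cQ_j,$ and relations
$$\sum_Q h_Q=1,\qquad h_Qh_{Q'}=0\quad\text{if }Q\cap Q'=\emptyset.$$
The refinement homomorphism $\rho:S_j\to S_{j+1}$ is given by $\rho(h_Q)=\sum_{Q'\subset Q}h_{Q'}.$ We put $A=\colim_j S_j.$\end{defi}

Each $S_j$ is finitely presented, since we impose the support condition only on adjacent letters. Refinement propagates it through arbitrary words.

\begin{lemma}\label{lem:supports} If $Q$ and $Q'$ are disjoint cubes, then $h_QAh_{Q'}=0.$\end{lemma}

\begin{proof}Consider a product $h_Qh_{Q_1}\cdots h_{Q_r}h_{Q'}.$ Refining all factors to a level $j,$ we write it as a sum of monomials of length $r+2,$ whose first cube lies in $Q$ and whose last cube lies in $Q'.$ For large $j,$ a chain of $r+2$ cubes of $\cQ_j$ is too short to connect $Q$ with $Q'.$ So each of these monomials has two consecutive disjoint cubes, and vanishes.\end{proof}

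For $x\in X$ let $J_x\subset A$ be the two-sided ideal generated by all $h_Q$ with $x\notin Q.$ The quotient
$$A_x=A/J_x=\colim_j\;k\langle h_Q:\,Q\in\cQ_j,\ x\in Q\rangle/(\textstyle\sum h_Q-1)$$
is a filtered colimit of free algebras.

An element $a\in J_x$ is a finite sum of terms $a'h_{Q'}a''$ with $x\notin Q'.$ Let $U$ be the complement of the union of the cubes $Q'$ which occur. It is an open neighbourhood of $x,$ and by Lemma \ref{lem:supports}
\begin{equation}\label{eq:local} a\in J_y\ \text{ for all }y\in U,\qquad h_Qa=ah_Q=0\ \text{ for all cubes }Q\subset U.\end{equation}
By the first property, the ideals $J_x$ are the stalks of a subsheaf of the constant sheaf with fibre $A.$ Let $\cA$ be the quotient sheaf. It is a sheaf of algebras with stalks $A_x,$ and the section $h_Q$ is supported in $Q.$

\begin{lemma}\label{lem:sheaf} 1) The algebra $A_x$ is flat as a left and as a right $A$-module.

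2) The natural map $A\to\Gamma(X,\cA)$ is an isomorphism.

3) Any direct sum of copies of $\cA$ has no higher cohomology.\end{lemma}

\begin{proof}1) Take $a\in J_x,$ and let $c\in J_x$ be the sum of the $h_Q$ with $Q\in\cQ_j$ and $x\notin Q.$ By \eqref{eq:local} we have $ca=ac=a$ for large $j.$ The existence of such elements $c$ is the standard criterion for the flatness of $A/J_x.$

2) Suppose that $a$ lies in all the $J_x.$ By \eqref{eq:local} and compactness, for large $j$ we have $h_Qa=0$ for all $Q\in\cQ_j.$ Summing over $Q,$ we get $a=0.$

Now let $s$ be a global section. For large $j$ and each $Q\in\cQ_j$ there is an element $a_Q\in A$ which represents $s$ near $Q.$ Then $s=\sum h_Qs=\sum h_Qa_Q.$

3) Left multiplications by the $h_Q$ provide partitions of unity subordinate to any open covering. So such a sheaf is fine.\end{proof}

\begin{prop}\label{prop:flat} For any $A$-bimodule $M$ and any $i\geq 2$ we have $HH_i(A,M)=0.$\end{prop}

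\begin{proof}Choose a free resolution $P_{\bullet}\to M$ over $A^e,$ and consider the complex of sheaves $\cF_{\bullet}=P_{\bullet}\otimes_{A^e}\cA.$ Its terms are direct sums of copies of $\cA.$ Since $X$ is compact, global sections commute with direct sums. So the complex $\Gamma(X,\cF_{\bullet})=P_{\bullet}\otimes_{A^e}A$ computes $HH_{\bullet}(A,M).$

By Lemma \ref{lem:sheaf}, the algebra $A_x^e$ is flat over $A^e.$ The homology of the stalk of $\cF_{\bullet}$ at $x$ is therefore
$$\Tor_i^{A^e}(M,A_x)=HH_i(A_x,M\otimes_{A^e}A_x^e).$$
This is zero for $i\geq 2,$ because $A_x$ is a filtered colimit of free algebras. Writing $\cZ_i\subset\cF_i$ for the subsheaf of cycles, we obtain exact sequences
$$0\to\cZ_{i+1}\to\cF_{i+1}\to\cZ_i\to 0,\qquad i\geq 2.$$
The sheaves $\cF_i$ are acyclic, and $X$ has cohomological dimension $n.$ Hence for $i\geq 2$ we have
$$H^1(X,\cZ_{i+1})\cong H^{n+1}(X,\cZ_{i+n+1})=0.$$
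So $\Gamma(X,\cF_{i+1})\to\Gamma(X,\cZ_i)$ is surjective, as required.\end{proof}

Next we describe the symmetries of $A.$ Put $G_j=(m^{-j}\Z/\Z)^n\subset X$ and $G=\bigcup_jG_j.$ The group $G_j$ acts on $S_i$ for $i\geq j,$ by $g(h_Q)=h_{Q+g}.$ These actions commute with $\rho,$ so $G$ acts on $A.$

Let $f:X\to X$ be multiplication by $m.$ It is a covering with group $G_1,$ and it maps each cube of $\cQ_{j+1}$ homeomorphically onto a cube of $\cQ_j.$ On indices it is reduction modulo $5m^j.$ Define homomorphisms
$$\iota:S_j\to S_{j+1},\qquad \iota(h_Q)=\sum_{f(Q')=Q}h_{Q'}.$$
They commute with $\rho,$ and so they induce an endomorphism $\iota$ of $A.$

\begin{prop}\label{prop:degree} There is a surjection $\deg:K_{-n}(A)\to\Z$ such that
$$\deg\circ g_*=\deg\quad\text{for }g\in G,\qquad \deg\circ\iota_*=m^n\deg.$$\end{prop}

\begin{proof}Let $N_j$ be the nerve of the covering $\cQ_j.$ The algebra $C(N_j)$ is a quotient of $S_j.$ A monomial whose cubes have no common point lies in all the $J_x,$ so it vanishes in $A$ by Lemma \ref{lem:sheaf}. Hence $A=\colim_jC(N_j).$

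All non-empty intersections of cubes of $\cQ_j$ are contractible. Thus $H^n(N_j,\Z)\cong H^n(X,\Z)=\Z,$ compatibly with the simplicial maps of nerves given by refinement, by translations and by $f.$ Lemma \ref{lem:degree} now defines $\deg.$ The two identities hold because translations have degree $1$ and $f$ has degree $m^n.$

To prove surjectivity, choose a continuous map $X\to|\partial\Delta^{n+1}|$ of degree one. For large $j$ it sends each cube of $\cQ_j$ into the open star of a vertex. Choosing such vertices, we get a simplicial map $N_j\to\partial\Delta^{n+1}$ which is an isomorphism on $H^n.$ It remains to apply the second assertion of Lemma \ref{lem:degree}.\end{proof}

\section{Smooth algebras with negative K-theory}
\label{sec:main}

Finite presentation will follow from the fact that already the algebras $S_j$ behave like functions on a tower of coverings.

\begin{lemma}\label{lem:invariants} The homomorphism $\iota$ is an isomorphism from $S_j$ onto the subalgebra of invariants $S_{j+1}^{G_1}.$\end{lemma}

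\begin{proof}Call a non-empty word $h_{Q_1}\cdots h_{Q_r}$ a {\it path} if consecutive cubes meet. Define a linear map $\tau$ from the free algebra on the letters $h_Q,$ $Q\in\cQ_{j+1},$ to $S_j$ as follows. We put $\tau(1)=m^n$ and
$$\tau(h_{Q_1}\cdots h_{Q_r})=h_{f(Q_1)}\cdots h_{f(Q_r)}$$
for paths, and let $\tau$ vanish on all other words. We claim that $\tau$ factors through $S_{j+1}.$ For this we have to check that
\begin{equation}\label{eq:transfer}\sum_Q\tau(w'h_Qw'')=\tau(w'w'')\end{equation}
when each of $w',$ $w''$ is a path or is empty.

If both are empty, then both sides are equal to $m^n.$ If exactly one is empty, then \eqref{eq:transfer} holds because $f$ maps the cubes meeting a given cube $Q'$ bijectively onto the cubes meeting $f(Q').$

Suppose that $w'$ ends with $h_{Q'}$ and $w''$ starts with $h_{Q''}.$ If no cube meets both $Q'$ and $Q'',$ then both sides are zero. Otherwise the indices of $Q'$ and $Q''$ differ by at most $2$ in each coordinate. So for each $Q$ meeting $Q',$ the indices of $Q$ and $Q''$ differ by at most $3$ in each coordinate. Since $5m^j>4,$ such a cube $Q$ meets $Q''$ if and only if $f(Q)$ meets $f(Q'').$ The left-hand side of \eqref{eq:transfer} is therefore equal to
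$$\tau(w')\Big(\sum_{\bar{Q}\in\cQ_j}h_{\bar{Q}}\Big)\tau(w'')=\tau(w')\tau(w'').$$
The same remark for $Q=Q'$ shows that this is $\tau(w'w'').$ The claim is proved.

For a path $w$ in $S_j,$ the element $\iota(w)$ is the sum of its $m^n$ lifts, which are permuted simply transitively by $G_1.$ Hence $\tau\iota=m^n\id$ and $\iota\tau=\sum_{g\in G_1}g.$ Since $m$ is invertible, the lemma follows.\end{proof}

Consider the crossed products
$$B_j=S_j\rtimes G_j,\qquad B=\colim_jB_j=A\rtimes G.$$
The algebras $B_j$ are finitely presented. We again write $\rho$ for the transition maps. Let $p=m^{-n}\sum_{g\in G_1}g.$ This is an idempotent in $B_1,$ and we use the same letter for its images. Define
$$\theta:B_j\to pB_{j+1}p,\qquad \theta(sg)=\iota(s)\tilde{g}p,$$
where $s\in S_j,$ $g\in G_j,$ and $\tilde{g}\in G_{j+1}$ is any element with $f(\tilde{g})=g.$ The maps $\theta$ are homomorphisms, because $\tilde{g}(\iota(s))=\iota(g(s)).$ They commute with $\rho.$

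\begin{lemma}\label{lem:corner} The maps $\theta$ are isomorphisms, and $B_1pB_1=B_1.$\end{lemma}

\begin{proof}The corner $pB_{j+1}p$ is the direct sum of the subspaces $S_{j+1}^{G_1}\tilde{g}p,$ for $\tilde{g}\in G_{j+1}/G_1\cong G_j.$ So the first assertion follows from Lemma \ref{lem:invariants}.

For $Q\in\cQ_1$ let $c_Q\in S_1$ be the sum of the $h_{Q'}$ with $Q'\cap Q\ne\emptyset.$ Then $c_Qh_Q=h_Q,$ and $c_Qh_{Q+g}=0$ for $0\ne g\in G_1.$ Thus $\sum_Qc_Q\,p\,h_Q=m^{-n}.$\end{proof}

In the colimit we get an isomorphism $\theta:B\to pBp,$ and we put
$$R=R_n=B[t_+,t_-;\theta].$$

\begin{proof}[Proof of Theorem \ref{th:main}, 2)] There are three steps.

\smallskip
{\noindent{\it Step 1.}} We show that $R$ is finitely presented. Let $R'$ be the algebra generated by $B_1$ and $t_{\pm},$ subject to
\begin{equation}\label{eq:finite_presentation}t_-t_+=1,\qquad t_+\rho(b)t_-=\theta(b),\quad b\in B_0.\end{equation}
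It suffices to impose the second relation for $b=1$ and for $b=h_Q,$ $Q\in\cQ_0.$ So $R'$ is finitely presented. We will invert the obvious map $R'\to R.$

Since $p$ is a full idempotent of $B_1,$ any algebra $D$ with a homomorphism from $B_1$ is recovered from its corner:
$$D=B_1p\otimes_{pB_1p}pDp\otimes_{pB_1p}pB_1.$$
Thus a homomorphism $D\to D'$ under $B_1$ is the same thing as a homomorphism $pDp\to pD'p$ under $pB_1p.$

We construct homomorphisms $\psi_j:B_j\to R'$ such that
\begin{equation}\label{eq:psi}\psi_{j+1}(\rho(b))=\psi_j(b),\qquad \psi_{j+1}(\theta(b))=t_+\psi_j(b)t_-,\qquad b\in B_j.\end{equation}
Let $\psi_1$ be the tautological map and put $\psi_0=\psi_1\rho.$ Then \eqref{eq:psi} holds for $j=0.$ Suppose that $\psi_0,\dots,\psi_j$ have been constructed, where $j\geq 1.$ By Lemma \ref{lem:corner}, the second formula in \eqref{eq:psi} defines a homomorphism $pB_{j+1}p\to pR'p.$ By \eqref{eq:finite_presentation} it is a homomorphism under $pB_1p=\theta(B_0).$ So it extends uniquely to a homomorphism $\psi_{j+1}$ under $B_1.$ The first formula may be checked on the corner $pB_jp=\theta(B_{j-1}),$ and there
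$$\psi_{j+1}(\rho\theta(b))=t_+\psi_j(\rho(b))t_-=t_+\psi_{j-1}(b)t_-=\psi_j(\theta(b)).$$

By \eqref{eq:psi}, the maps $\psi_j$ define a homomorphism $R\to R'.$ The composition $R'\to R\to R'$ is the identity on generators. The composition $B_j\to R'\to R$ is the canonical map: this is clear for $j=1,$ and follows for all $j$ by induction, checking on corners. Hence $R'\cong R.$

\smallskip
{\noindent{\it Step 2.}} We show that $\dim R\leq 2.$ The argument is a form of the mapping torus trick of Mather \cite{Ma}. Let
$$T_j=\bigoplus_{r\geq 0}R\otimes B_j^{\otimes r}\otimes R\,[r]$$
be the non-normalized bar complex computing $R\otimes^{\bL}_{B_j}R.$ It consists of free $R$-bimodules, and for an $R$-bimodule $M$ the complex $\Hom_{R^e}(T_j,M)$ computes $HH^{\bullet}(B_j,M).$ We have commuting chain maps $\alpha,\beta:T_j\to T_{j+1},$ where $\alpha$ is induced by $\rho,$ and
$$\beta(x\otimes b_1\otimes\dots\otimes b_r\otimes y)=xt_-\otimes\theta(b_1)\otimes\dots\otimes\theta(b_r)\otimes t_+y.$$
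The map $\beta$ identifies $T_j$ with the bar complex computing $Rp\otimes^{\bL}_{pB_{j+1}p}pR.$ Since $p$ is full in $B_{j+1},$ it is a quasi-isomorphism.

Put $C_j=\Cone(\alpha-\beta:T_j\to T_{j+1}).$ Both $\alpha$ and $\beta$ induce maps $C_j\to C_{j+1},$ and the identity of $T_{j+1}$ gives a homotopy between them. So $\alpha:C_j\to C_{j+1}$ is a quasi-isomorphism. Passing to the colimit along $\alpha,$ we obtain
$$C_0\simeq\Cone(1-\beta:R\otimes^{\bL}_BR\to R\otimes^{\bL}_BR).$$

By Theorem \ref{th:corner} and Lemma \ref{lem:corner} we have $R^1R^{-1}=R^{-1}R^1=B.$ That is, $R$ is strongly graded. Hence each $R^i$ is an invertible $B$-bimodule, and multiplication identifies $R^i\otimes_BR^{i'}$ with $R^{i+i'}.$ So $R\otimes^{\bL}_BR=\bigoplus_{i,i'}R^{i+i'},$ and $\beta$ maps the summand $(i,i')$ identically onto the summand $(i-1,i'+1).$ The map $1-\beta$ is thus injective with cokernel $R.$ We conclude that in the derived category of $R$-bimodules
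\begin{equation}\label{eq:diagonal}R\cong\Cone(1-\Phi:T_0\to T_0),\qquad \Phi=\beta^{-1}\alpha.\end{equation}

The orders of the groups $G_j$ are invertible in $k.$ So for any $B$-bimodule $M,$ Proposition \ref{prop:flat} gives
$$HH_2(B,M)=\colim_jHH_2(A\rtimes G_j,M)=\colim_jHH_2(A,M)_{G_j}=0.$$
Thus $\Omega_B$ is flat. Choose $l$ as in Lemma \ref{lem:restriction} for the sequence $B_0\to B_1\to\cdots.$ Let now $M$ be an $R$-bimodule, and let $i\geq 2.$ The map $\alpha^l$ induces the restriction $HH^i(B_l,M)\to HH^i(B_0,M),$ which is zero. Since $\Phi^l=\beta^{-l}\alpha^l,$ the action of $\Phi$ on $HH^i(B_0,M)$ is nilpotent, and the action of $1-\Phi$ is invertible. The long exact sequence of \eqref{eq:diagonal} now shows that $HH^i(R,M)=0$ for $i\geq 3.$

\smallskip
{\noindent{\it Step 3.}} We show that $K_{-n}(R)$ contains an element of infinite order. Put $A_j=A\rtimes G_j.$ This is a free $A$-module of rank $m^{nj},$ so restriction of scalars defines a map $\res:K_{-n}(A_j)\to K_{-n}(A).$ Put
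$$d_j=m^{-nj}\deg\circ\res:K_{-n}(A_j)\to\Q.$$

For an $A_j$-module $M,$ the $A$-module $M\otimes_{A_j}A_{j+1}$ is functorially a direct sum of $m^n$ twists of $M$ by elements of $G.$ By Proposition \ref{prop:degree}, the maps $d_j$ are therefore compatible with the inclusions $A_j\subset A_{j+1}.$ They define a homomorphism $d:K_{-n}(B)\to\Q,$ which is non-zero because $d_0=\deg.$

The map $b\otimes a\mapsto\theta(b)a$ is an isomorphism of $A_j$-$A$-bimodules
$$A_j\otimes_{A,\iota}A\to pA_{j+1}.$$
Indeed, it sends the basis $g\otimes 1,$ $g\in G_j,$ of the source to the basis $\tilde{g}p$ of the target. Hence $\res\circ\theta_*=\iota_*\circ\res.$ Using Proposition \ref{prop:degree} once more, we get
$$d_{j+1}\circ\theta_*=m^{-n(j+1)}\,m^n\deg\circ\res=d_j.$$
So $d$ factors through the cokernel of $1-\theta_*$ on $K_{-n}(B).$ This cokernel thus contains an element of infinite order, and by Theorem \ref{th:corner} it embeds into $K_{-n}(R).$

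\smallskip
By Steps 1 and 2 and Proposition \ref{prop:dim_two}, the algebra $R$ is smooth and homotopically finite. By Step 3 and part 1) of the theorem, its dimension is exactly $2.$\end{proof}

We now turn to compactifications. As in \cite{E1}, Section 4, we use a gluing to make a given K-theory class a component of the class of a diagonal bimodule.

\begin{proof}[Proof of Theorem \ref{th:compactification}] Put $\Lambda=k[z_1^{\pm 1},\dots,z_n^{\pm 1}].$ Iterating Lemma \ref{lem:residue}, we get a natural surjection $\lambda^n:K_0(-\otimes\Lambda)\to K_{-n}(-).$ So there is a finitely generated projective $R\otimes\Lambda$-module $P$ such that $\lambda^n[P]$ has infinite order. We regard $P$ as a $\Lambda$-$R$-bimodule and put
$$E=E_n=\begin{pmatrix}\Lambda & P\\ 0 & R\end{pmatrix}.$$
This algebra is finitely presented. It is a gluing of two homotopically finite algebras along a perfect bimodule, so it is homotopically finite and smooth (\cite{E1}, Proposition 2.5). Its diagonal bimodule is the cone of a map from the bimodule induced from $P$ to the sum of the bimodules induced, in the derived sense, from the diagonals of $\Lambda$ and $R.$ Hence $\dim E\leq\max(2,n).$

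Both $\Lambda$ and $R$ are quotient algebras of $E.$ Let $e_1,e_2$ be the diagonal idempotents. The projective resolution $0\to P\otimes_Re_2E\to e_1E\to\Lambda\to 0$ gives an isomorphism of $\Lambda$-$R$-bimodules
\begin{equation}\label{eq:component}\Lambda\otimes^{\bL}_ER\cong P[1].\end{equation}

Suppose that $E$ is Morita equivalent to a DG quotient of a smooth DG category $\cC.$ Composing the quotient functor with the two projections, we obtain quasi-functors $F_1:\cC\to\Perf(R)$ and $F_2:\cC\to\Perf(\Lambda).$ A quotient functor takes the diagonal bimodule $I_{\cC}$ to the diagonal bimodule (\cite{E1}, Proposition 2.2). So \eqref{eq:component} gives
$$P[1]\cong\bL(F_1\otimes\id)^*W,\qquad W=\bL(\id\otimes F_2^{op})^*I_{\cC}.$$
Since $\cC$ is smooth, $W$ is a perfect $\cC\otimes\Lambda$-module. By naturality, $F_1$ maps the class $\lambda^n[W]\in K_{-n}(\cC)$ to $-\lambda^n[P].$ Therefore $\lambda^n[W]$ has infinite order.

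The last assertion follows because a smooth variety has no negative K-groups, and the K-groups of an admissible subcategory are direct summands of those of the ambient category.\end{proof}

Finally, we check that the maps \eqref{eq:phi} cannot detect such examples. In other words, Conjecture 1.3 of \cite{E1} is true for algebras concentrated in degree zero.

\begin{prop}\label{prop:phi} Let $k$ have characteristic zero, and let $D,D'$ be algebras. Then $\varphi_j$ vanishes on $K_j(D\otimes D')$ for all $j\leq 0.$\end{prop}

\begin{proof}For $j<0$ the Chern character takes values in $HH_j(D\otimes D')=0.$ For $x\in K_0(D\otimes D')$ we have $ch(x)\in HH_0(D)\otimes HH_0(D').$ A linear functional $\chi$ on $HH_0(D)$ is a trace on $D.$ It defines a morphism from the cyclic module of $D\otimes D'$ to that of $D',$ by
$$(a_0\otimes b_0,\dots,a_r\otimes b_r)\mapsto\chi(a_0\cdots a_r)\,(b_0,\dots,b_r).$$
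The class $ch(x)$ lifts to negative cyclic homology, hence so does $(\chi\otimes\id)(ch(x)).$ The latter class is therefore killed by $\delta.$ Since $\chi$ is arbitrary, $\varphi_0(x)=0.$\end{proof}

\end{document}
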